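\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cyl}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
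\DeclareMathOperator{\pop}{pop}
\DeclareMathOperator{\push}{push}

\title{Undecidability of submonoid membership\\ in Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Suppose \(p\) and \(q\) are nonzero integers, neither of which divides the
  other. It is shown that the Baumslag--Solitar group \(\BS(p,q)\) has a
  finitely generated submonoid in which membership is undecidable. In
  particular the submonoid and rational subset membership problems are
  undecidable for \(\BS(2,3)\), and for coprime \(p\) and \(q\) they are
  decidable exactly when \(\BS(p,q)\) is solvable. Undecidability is proved
  more generally for HNN extensions of \(\Z^d\) along a matrix
  \(F\in\GL_d(\Q)\) such that \(F\) and \(F^{-1}\) each have an eigenvalue
  that is not an algebraic integer. The proof uses digit expansions, like those of
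  the theory of \(F\)-automatic sets, for maps \(F\) that are defined only
  on a subgroup of finite index.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{submonoid membership problem} for a finitely generated group asks,
given elements \(g,g_1,\ldots,g_n\), whether \(g\) lies in the monoid generated
by the \(g_i\). It is a special case of the \emph{rational subset membership
problem}, which asks whether a given finite automaton accepts some word
representing \(g\); see \cite{lohrey} for a survey. We study these problems for
the Baumslag--Solitar groups
\[\BS(p,q)=\langle a,t \mid ta^pt^{-1}=a^q\rangle .\]
Membership in finitely generated \emph{subgroups} is decidable in all of them
\cite{kwm}. Rational subset membership, whose decidability passes to finite
extensions \cite{lohrey}, is known to be decidable in two cases. If \(|p|=|q|\)
the group is virtually the product of a free group with \(\Z\), and \cite{ls08}
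applies. If \(|p|=1\) or \(|q|=1\) the group is solvable, and decidability is a
theorem of Cadilhac, Chistikov and Zetzsche \cite{ccz}. For general \(p\) and
\(q\), Foniqi and Gray \cite{fg} decide membership in the Magnus submonoids,
which are generated by letters. To our knowledge neither of the two problems
had been settled for any other pair \((p,q)\), including \((2,3)\).

Undecidability does occur among one-relator groups. Gray \cite{gray} obtained
examples by embedding the right-angled Artin group of a path on four vertices,
where submonoid membership is undecidable by \cite{ls08}. For rational subsets
it is enough to embed the corresponding trace monoid \cite{fgn}. No
Baumslag--Solitar group contains either (Remark~\ref{rem:path}), so a different
mechanism is needed.

Ours uses digit expansions like those in the theory of \(F\)-automatic sets, introduced by Bell and Moosa
\cite{bm} and developed by Hawthorne \cite{haw}. There one has an abelian group
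\(\Gamma\) with an injective endomorphism \(F\), writes elements in the form
\(s_0+Fs_1+\cdots+F^{n-1}s_{n-1}+F^nx\), and lets finite automata read the
digits \(s_i\). A key point of \cite[Section 4]{haw} is that the digits need
only be coset representatives for \(F\Gamma\): they are then read off from
residues one at a time, whether or not the expansion terminates. We work
with a map such as \(F=3/2\) on \(\Z\), which is only partially defined, and a
new phenomenon appears. In the equation
\[x=\tfrac{s}{2}+\tfrac32x'\qquad(x,x',s\in\Z)\]
the digit \(s\) is determined modulo \(3\) by \(x\), but it is also determined
modulo \(2\) by \(x'\). So a finite automaton can strip arbitrarily many digits
from \(x\) and then put the same digits back, without having stored them. It
can therefore test \(x\) against a regular language and keep \(x\) afterwards.
Together with digitwise addition this suffices to run a Turing machine.

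Our main results are as follows.
\begin{itemize}
  \item
    If \(p\nmid q\) and \(q\nmid p\) then \(\BS(p,q)\) has a fixed finitely
    generated submonoid with undecidable membership. With \cite{ccz} this
    settles both problems for all coprime \(p\) and \(q\)
    (Corollary~\ref{cor:bs}).
  \item
    The same holds for HNN extensions of \(\Z^d\) under a condition on
    eigenvalues (Theorem~\ref{thm:main}). This covers the CAT(0) group of Leary
    and Minasyan (Example~\ref{eg:lm}).
  \item
    In any non-ascending HNN extension of \(\Z^d\) over subgroups of finite
    index, submonoids can solve recursive systems of inclusions between subsets
    of \(\Z^d\) (Theorem~\ref{thm:submonoid}).
\end{itemize}
We do not decide the remaining Baumslag--Solitar groups, those in which one
parameter is a proper divisor of the other and is not \(\pm1\); see
Question~\ref{q:divides}.

Several other ingredients have precedents. For \(d=1\) our digits are those of
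the rational base systems of Akiyama, Frougny and Sakarovitch \cite{afs}.
Je\.z and Okhotin \cite{jo} simulate computation by adding digit strings and
intersecting with regular sets; in their setting intersection is a given
operation, while here it has to be constructed. Encoding derivations by
brackets goes back to Chomsky and Sch\"utzenberger \cite{cs}, and marking the
states of an automaton by independent group elements is a device of Lohrey and
Steinberg \cite{ls10}.

\section{Preliminaries}

Throughout, \(\Gamma=\Z^d\), \(F\in\GL_d(\Q)\), and \(H\le\Gamma\) is a subgroup
of finite index with \(FH\subseteq\Gamma\). We write \(a^x\) for \(x\in\Gamma\)
when using multiplicative notation, and set
\[G=G(F,H)=\langle a^\Gamma,t \mid ta^xt^{-1}=a^{Fx}\text{ for }x\in H\rangle .\]
Thus \(\BS(p,q)=G(q/p,\,p\Z)\). A \emph{pinch} is a word \(ta^xt^{-1}\) with
\(x\in H\), or \(t^{-1}a^xt\) with \(x\in FH\).

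\begin{fact}[Britton's lemma, {\cite[Section IV.2]{lyndon}}]
  \label{fact:britton}
  The group \(a^\Gamma\) embeds in \(G\). If a word
  \(a^{x_0}t^{\varepsilon_1}a^{x_1}\cdots t^{\varepsilon_n}a^{x_n}\), with
  \(n\ge1\) and \(\varepsilon_j=\pm1\), represents an element of \(a^\Gamma\),
  then it contains a pinch.
\end{fact}

For \(u\in G\) let \(\Gamma_u=\{x\in\Gamma : ua^xu^{-1}\in a^\Gamma\}\). This
subgroup has finite index in \(\Gamma\), since \(ua^xu^{-1}\) can be reduced to
an element of \(a^\Gamma\) by pinches whenever \(x\) is sufficiently divisible.
The group \(G\) acts affinely on \(\Q^d\), with \(a^x\) translating by \(x\) and
\(t\) acting by \(F\). It follows that if \(u\) has \(t\)-exponent sum \(h\)
then
\begin{equation}
  \label{eq:conj}
  ua^xu^{-1}=a^{F^hx}\qquad\text{for all }x\in\Gamma_u .
\end{equation}
In particular \(\Gamma_u\subseteq\Gamma\cap F^{-h}\Gamma\).

We call \(F\) \emph{integral} if all its eigenvalues are algebraic integers.
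Our goal is the following.

\begin{theorem}
  \label{thm:main}
  Suppose neither \(F\) nor \(F^{-1}\) is integral. Then there is a finitely
  generated submonoid \(M\subseteq G(F,H)\) such that no algorithm decides
  whether a given element of \(G(F,H)\) lies in \(M\).
\end{theorem}

We use regular languages and deterministic finite automata (DFAs) in the usual
way. A set of pairs of strings of equal length is \emph{regular} if it is
regular as a language over the alphabet of pairs of letters.

\section{Existence of two-way digit systems}

We begin by choosing digits that can be read in both directions. Given \(h>0\)
and \(\alpha,\beta\in\Gamma\), put \(E=F^h\) and \(\delta=\alpha+E\beta\). For
\(x,x'\in\Gamma\) and \(s\in\Z\) write
\[x\step{s}x'\quad\text{if}\quad x=s\delta+Ex' .\]
We say \(x\in\Gamma\) \emph{begins with} the string of integers
\(\sigma=s_1\cdots s_n\) if there are \(x_0=x,x_1,\ldots,x_n\in\Gamma\) with
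\(x_{j-1}\step{s_j}x_j\) for \(1\le j\le n\). In that case
\[x=s_1\delta+E(s_2\delta)+\cdots+E^{n-1}(s_n\delta)+E^nx_n .\]
Let \(\cyl\sigma\) be the set of elements that begin with \(\sigma\), and for a
set \(L\) of strings let \(\cyl L=\bigcup_{\sigma\in L}\cyl\sigma\).

\begin{definition}
  \label{def:twoway}
  Suppose \(N\in\N\), and let \(D=\{-N,\ldots,N\}\). We call
  \((h,\alpha,\beta)\) a \emph{two-way digit system of size \(N\)} if:
  \begin{enumerate}[label=(\roman*)]
    \item
      for each \(x\in\Gamma\) at most one pair \((s,x')\in D\times\Gamma\)
      satisfies \(x\step{s}x'\);
    \item
      for each \(x'\in\Gamma\) at most one pair \((s,x)\in D\times\Gamma\)
      satisfies \(x\step{s}x'\);
    \item
      \(\cyl\sigma\ne\emptyset\) for every string \(\sigma\) of integers.
  \end{enumerate}
\end{definition}

Axiom (ii) is the one with no counterpart in \cite{haw}: if
\(F\Gamma\subseteq\Gamma\) then every digit can be placed in front of every
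\(x'\).

\begin{remark}
  \label{rem:digitwise}
  If \(x\in\cyl\sigma\) and \(y\in\cyl\tau\) with \(|\sigma|=|\tau|\), then
  \(x\pm y\in\cyl{\sigma\pm\tau}\), where strings are added and subtracted
  letter by letter. If \(x\) begins with \(\sigma\) then it begins with every
  prefix of \(\sigma\). Under (i), if \(x\) begins with two strings in \(D^*\)
  then one of them is a prefix of the other.
\end{remark}

\begin{example}
  Let \(d=1\) and \(F=3/2\), and choose \(\alpha,\beta\) so that
  \(\delta=2^{-h}\). Then \(x\step{s}x'\) means \(2^hx=s+3^hx'\). So (i) and
  (ii) hold as soon as \(2^h>2N\). By induction and the Chinese remainder
  theorem \(\cyl\sigma\) is a residue class modulo \(3^{h|\sigma|}\), which
  gives (iii).
\end{example}

In general the existence of such systems follows from the condition on
eigenvalues.

\begin{proposition}
  \label{prop:digits}
  If neither \(F\) nor \(F^{-1}\) is integral then there is a two-way digit
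  system of every size \(N\).
\end{proposition}

\begin{proof}
  We first pass to a lattice adapted to \(F\). For a prime \(\ell\), split
  \(\Q_\ell^d\) into two \(F\)-invariant subspaces, on which the eigenvalues of
  \(F\) have \(\ell\)-adic absolute value \(\le1\) and \(>1\) respectively. On
  the first \(F\) has characteristic polynomial in \(\Z_\ell[X]\), and on the
  second \(F^{-1}\) does. So these subspaces contain full \(\Z_\ell\)-lattices
  \(\Lambda_\ell^+\) and \(\Lambda_\ell^-\) with
  \[F\Lambda_\ell^+\subseteq\Lambda_\ell^+,\qquad
    F^{-1}\Lambda_\ell^-\subseteq\Lambda_\ell^- .\]
  After scaling, \(\Lambda_\ell:=\Lambda_\ell^+\oplus\Lambda_\ell^-\) lies in
  \(\Z_\ell^d\). For all but finitely many \(\ell\) we have
  \(F\in\GL_d(\Z_\ell)\), and there we take
  \(\Lambda_\ell=\Lambda_\ell^+=\Z_\ell^d\). Then
  \(\Lambda=\{x\in\Gamma : x\in\Lambda_\ell\text{ for all }\ell\}\) has finite
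  index in \(\Gamma\), and \(\Lambda\otimes\Z_\ell=\Lambda_\ell\).

  \begin{claim}
    \label{claim:onto}
    For all \(h,n>0\), with \(E=F^h\), the map
    \(\Lambda^{n+1}\to(\Lambda+E\Lambda)^n\) given by
    \((x_0,\ldots,x_n)\mapsto(x_{j-1}-Ex_j)_{1\le j\le n}\) is surjective.
  \end{claim}
  \begin{proof}
    The cokernel is finitely generated, so it suffices to prove surjectivity
    after tensoring with each \(\Z_\ell\). We have
    \((\Lambda+E\Lambda)\otimes\Z_\ell=\Lambda_\ell^+\oplus E\Lambda_\ell^-\),
    and can treat the summands separately. Given
    \(y_1,\ldots,y_n\in\Lambda_\ell^+\), set \(x_n=0\) and
    \(x_{j-1}=y_j+Ex_j\in\Lambda_\ell^+\). Given
    \(y_1,\ldots,y_n\in E\Lambda_\ell^-\), set \(x_0=0\) and
    \(x_j=E^{-1}(x_{j-1}-y_j)\in\Lambda_\ell^-\).
  \end{proof}

  As \(F\) is not integral, for some \(\ell\) it has an eigenvalue
  \(\mu\in\overline{\Q}_\ell\) with \(|\mu|_\ell>1\). Some entry of \(F^h\) then
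  has \(\ell\)-adic absolute value at least \(|\mu|_\ell^h\). Since \(\Lambda\)
  contains a fixed nonzero multiple of \(\Gamma\), for all large \(h\) there is
  \(\beta\in\Lambda\) such that \(F^h\beta\) has order \(>2N\) in
  \(\Q^d/\Gamma\). Likewise, for all large \(h\) there is \(\alpha\in\Lambda\)
  such that \(F^{-h}\alpha\) has order \(>2N\) in \(\Q^d/\Gamma\). Fix such
  \(h,\alpha,\beta\). Then \(\delta=\alpha+E\beta\) satisfies
  \[j\delta\notin E\Gamma\quad\text{and}\quad j\delta\notin\Gamma
    \qquad\text{for }0<|j|\le2N .\]
  The first of these gives (i) and the second gives (ii). Finally
  \(\Z\delta\subseteq\Lambda+E\Lambda\), so Claim~\ref{claim:onto} gives (iii).
\end{proof}

\section{An undecidable \texorpdfstring{\(F\)}{F}-grammar}

We next describe the systems of inclusions that submonoids of \(G\) will be
made to solve.

\begin{definition}
  An \emph{\(F\)-grammar} consists of finitely many \emph{variables} and
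  finitely many \emph{rules}
  \[A\to c+F^{h_1}B_1+\cdots+F^{h_n}B_n ,\]
  where \(n\ge0\), \(c\in\Gamma\), \(h_i\in\Z\), and \(A,B_1,\ldots,B_n\) are
  variables. It \emph{generates} the least family of sets
  \(X_A\subseteq\Gamma\), indexed by the variables, such that for each rule
  \[X_A\supseteq
    c+(F^{h_1}X_{B_1}\cap\Gamma)+\cdots+(F^{h_n}X_{B_n}\cap\Gamma) .\]
\end{definition}

So \(x\in X_A\) if and only if \(x\) has a finite derivation from the rules in
which every intermediate value lies in \(\Gamma\).

\begin{theorem}
  \label{thm:grammar}
  If neither \(F\) nor \(F^{-1}\) is integral then some \(F\)-grammar generates
  an undecidable subset of \(\Gamma\).
\end{theorem}

For the next two lemmas fix a two-way digit system of size \(N\). Note that
\(x\step{s}x'\) is equivalent to \(x-s\alpha=E(x'+s\beta)\). Hence the
inclusions
\[X_A\supseteq\{x' : x\step{s}x'\text{ for some }x\in X_B\}
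  \quad\text{and}\quad
  X_A\supseteq\{x : x\step{s}x'\text{ for some }x'\in X_B\}\]
can each be imposed using one new variable \(B'\). For the first, use
\(B'\to-s\alpha+B\) and \(A\to-s\beta+F^{-h}B'\). For the second, use
\(B'\to s\beta+B\) and \(A\to s\alpha+F^hB'\). We abbreviate these pairs of
rules to \(A\to\pop_s(B)\) and \(A\to\push_s(B)\) respectively.

\begin{lemma}
  \label{lemma:generate}
  If \(L\subseteq D^*\) is regular then \(\cyl L\) is generated by an
  \(F\)-grammar.
\end{lemma}

\begin{proof}
  The rules \(U\to0\) and \(U\to\pm e_i+U\), where \(e_1,\ldots,e_d\) is the
  standard basis, give \(X_U=\Gamma\). Take a DFA for \(L\) with transition
  function \(\theta\). For each state \(z\) introduce a variable \(Y_z\) with
  rules \(Y_z\to\push_s(Y_{\theta(z,s)})\) for \(s\in D\), and \(Y_z\to U\) if
  \(z\) is accepting. Then \(X_{Y_z}=\cyl{L_z}\), where \(L_z\) is the language
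  accepted starting from \(z\).
\end{proof}

The following lemma is where we use that digits can be read backwards.

\begin{lemma}
  \label{lemma:filter}
  Suppose \(D_0\subseteq D\) and \(L\subseteq D_0(D\setminus D_0)^*\) is
  regular. Given variables \(A\) and \(B\) of an \(F\)-grammar, one can add new
  variables and rules whose only effect on the old variables is to impose
  \[X_A\supseteq X_B\cap\cyl L .\]
\end{lemma}

\begin{proof}
  Take a DFA for \(L\) with initial state \(z_0\) and transition function
  \(\theta\). Introduce a variable \(P_z\) for each state \(z\), a variable
  \(W\), and the rules
  \begin{align*}
    P_{z_0}&\to B, &
    P_{\theta(z,s)}&\to\pop_s(P_z)\quad(s\in D), &
    W&\to P_z\quad(z\text{ accepting}),\\
    W&\to\push_s(W)\quad(s\in D\setminus D_0), &
    A&\to\push_s(W)\quad(s\in D_0).
  \end{align*}
  We compute what these contribute to \(X_A\) for a given value of \(X_B\).
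  Consider all chains
  \[x_0\step{s_1}x_1\step{s_2}\cdots\step{s_n}x_n
    \qquad\text{with }x_0\in X_B\text{ and }s_1\cdots s_n\in L .\]
  The first row of rules puts into \(X_W\) exactly the last terms \(x_n\) of
  these chains. By (ii), if \(x\step{s}x_j\) with \(s\in D\) and \(j\ge1\), then
  \(s=s_j\) and \(x=x_{j-1}\). Moreover \(s_j\in D_0\) if and only if \(j=1\).
  So \(X_W\) consists exactly of the terms \(x_j\) with \(j\ge1\), and the last
  rule contributes exactly the first terms \(x_0\). These form
  \(X_B\cap\cyl L\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grammar}]
  Let \(K\subseteq\N\) be computably enumerable and undecidable. Choose a
  nondeterministic Turing machine with a one-way infinite tape, blank symbol
  \(b\), initial state \(z_0\) and halting state \(z_f\), with the following
  property. Started on the blank tape, the halting configurations it can reach
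  are exactly those with the head on the first cell and tape contents
  \(1^nbbb\cdots\) for some \(n\in K\). (It guesses \(n\), verifies that
  \(n\in K\), and erases its work.) As usual we describe a configuration by a
  string listing an initial part of the tape, beyond which all cells are blank,
  with the state inserted before the scanned cell.

  Let \(\Omega\) consist of two copies, of colours \(0\) and \(1\), of each
  state, each tape symbol, and two markers \(\vdash\) and \(\dashv\). Write
  \(w^{(i)}\) for the string \(w\) with every letter given colour \(i\). A
  \emph{frame} is a string \(({\vdash}w{\dashv})^{(i)}\) where \(w\) contains no
  marker. No frame is a proper prefix of another. Let \(\mathcal F\) be the set
  of frames, let
  \(I=\{({\vdash}z_0b^j{\dashv})^{(0)} : j\ge1\}\), and let \(\rho\) consist of
  the following pairs, for \(i\in\{0,1\}\):
  \begin{itemize}
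    \item
      \(\bigl(({\vdash}w{\dashv})^{(i)},({\vdash}w'{\dashv})^{(1-i)}\bigr)\),
      where \(w\) and \(w'\) are descriptions of the same length, and \(w'\)
      either equals \(w\) or follows from it by one step of the machine;
    \item
      \(\bigl(({\vdash}z_f1^nb)^{(i)},({\vdash}z_f1^n{\dashv})^{(1-i)}\bigr)\),
      for \(n\in\N\).
  \end{itemize}
  The sets \(\mathcal F\), \(I\) and \(\rho\) are regular. If
  \((v,v')\in\rho\) then \(v'\) is a frame, \(v\) is a prefix of a frame, and
  \(v\) and \(v'\) have the same length and differ in every position.

  Let \(\mathcal R\) be the least set of frames that contains \(I\) and
  contains \(v'\) whenever \((v,v')\in\rho\) and \(v\) is a prefix of a member
  of \(\mathcal R\). By induction every member of \(\mathcal R\) describes a
  reachable configuration. Conversely if \(n\in K\), we can follow a
  computation with output \(n\) inside a sufficiently long frame, truncate
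  using a pair of the second kind, and change colour if necessary. So
  \begin{equation}
    \label{eq:reach}
    n\in K\iff({\vdash}z_f1^n{\dashv})^{(0)}\in\mathcal R .
  \end{equation}

  Now identify the letters of \(\Omega\) with distinct powers of \(2\), and let
  \(N\) be twice the largest of them. By Proposition~\ref{prop:digits} there is
  a two-way digit system of size \(N\). The language
  \(\Delta=\{v'-v : (v,v')\in\rho\}\subseteq D^*\) is a letter-by-letter image
  of \(\rho\), and so is regular. Let \(X\) be the least subset of \(\Gamma\)
  such that
  \begin{equation}
    \label{eq:system}
    X\supseteq\cyl I\qquad\text{and}\qquad
    X\supseteq(X+\cyl\Delta)\cap\cyl{\mathcal F} .
  \end{equation}
  By Lemma~\ref{lemma:generate}, and Lemma~\ref{lemma:filter} with
  \(D_0=\{{\vdash}^{(0)},{\vdash}^{(1)}\}\), the set \(X\) is generated by an
  \(F\)-grammar.

  \begin{claim}
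    \(X=\cyl{\mathcal R}\).
  \end{claim}
  \begin{proof}
    For \(X\subseteq\cyl{\mathcal R}\) we check that \(\cyl{\mathcal R}\)
    satisfies \eqref{eq:system}. The first inclusion is clear. For the second,
    suppose
    \[x\in\cyl w,\qquad y\in\cyl{v'-v},\qquad x+y\in\cyl{w'} ,\]
    where \(w\in\mathcal R\), \((v,v')\in\rho\) and \(w'\in\mathcal F\). Let
    \(n=\min(|w|,|v|,|w'|)\). The integers \(w_j+v'_j-v_j\) lie in \(D\), so
    Remark~\ref{rem:digitwise} gives
    \[w'_j+v_j=w_j+v'_j\qquad(1\le j\le n) .\]
    A sum of two powers of \(2\) determines its summands up to order, and
    \(v_j\ne v'_j\). Hence \(v_j=w_j\) and \(v'_j=w'_j\) for \(j\le n\).

    If \(n=|w|\) then \(v_n\) is a closing marker, and if \(n=|w'|\) then
    \(v'_n\) is. So in all cases \(n=|v|=|v'|\). Thus \(v\) is a prefix of
    \(w\), and the frame \(v'\) is a prefix of the frame \(w'\). It follows that
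    \(w'=v'\in\mathcal R\), and so \(x+y\in\cyl{\mathcal R}\).

    For the reverse inclusion we use induction on the construction of
    \(\mathcal R\). We have \(\cyl I\subseteq X\). Suppose
    \(\cyl w\subseteq X\), \(v\) is a prefix of \(w\), \((v,v')\in\rho\) and
    \(x'\in\cyl{v'}\). By (iii) there is \(x\in\cyl w\). Then
    \(x'-x\in\cyl{v'-v}\) by Remark~\ref{rem:digitwise}, so
    \(x'\in(X+\cyl\Delta)\cap\cyl{\mathcal F}\subseteq X\).
  \end{proof}

  Given \(n\), we can compute by search some \(x\in\Gamma\) that begins with
  \(({\vdash}z_f1^n{\dashv})^{(0)}\); one exists by (iii). By
  Remark~\ref{rem:digitwise} it begins with no other frame. So by the claim and
  \eqref{eq:reach}, \(x\in X\) if and only if \(n\in K\). Thus \(X\) is
  undecidable.
\end{proof}

\section{From \texorpdfstring{\(F\)}{F}-grammars to submonoids}

We now return to the group \(G\). This section needs only that the HNN
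extension is not ascending.

\begin{theorem}
  \label{thm:submonoid}
  Suppose \(H\ne\Gamma\) and \(FH\ne\Gamma\). If \(X\subseteq\Gamma\) is
  generated by an \(F\)-grammar, then there are a finitely generated submonoid
  \(M\subseteq G\) and \(g,g'\in G\) such that
  \[X=\{x\in\Gamma : ga^xg'\in M\} .\]
\end{theorem}

The idea is to traverse a derivation depth first, writing an opening bracket on
entering a subderivation and a closing bracket on leaving it. For this we need
many kinds of bracket. The following lemma provides elements that behave like
independent stable letters.

\begin{lemma}
  \label{lemma:independent}
  Suppose \(H\ne\Gamma\) and \(FH\ne\Gamma\), and let \(h_1,\ldots,h_r\in\Z\).
  There are \(u_1,\ldots,u_r\in G\), where \(u_i\) has \(t\)-exponent sum
  \(h_i\), with the following property. If
  \[a^{x_0}u_{i_1}^{\varepsilon_1}a^{x_1}\cdots
    u_{i_n}^{\varepsilon_n}a^{x_n}\in a^\Gamma
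    \qquad(n\ge1,\ \varepsilon_j=\pm1),\]
  then for some \(j<n\) we have \(i_{j+1}=i_j\),
  \(\varepsilon_{j+1}=-\varepsilon_j\), and
  \(u_{i_j}^{\varepsilon_j}a^{x_j}u_{i_j}^{-\varepsilon_j}\in a^\Gamma\).
\end{lemma}

\begin{proof}
  A group is not the union of two proper subgroups, so there is
  \(e\in\Gamma\setminus(H\cup FH)\). Fix \(J\ge2+\max_i|h_i|\). Let
  \(u_i=t^{\eta_1}a^et^{\eta_2}a^e\cdots a^et^{\eta_m}\), where the sequence of
  signs \(\eta_1\cdots\eta_m\) is
  \[(+-)^i\,(+)^J\,(-)^{2J}\quad(+-)\quad(+)^{2J}\,(-)^{J-h_i}\,(+-)^{r+i} .\]
  The exponent sum is \(h_i\), and neither \(u_i\) nor \(u_i^{-1}\) contains a
  pinch. The sign sequences of \(u_i\) and \(u_i^{-1}\) start with
  \[(+-)^i\,(+)^J\,(-)^{2J}\qquad\text{and}\qquad
    (+-)^{r+i}\,(+)^{J-h_i}\,(-)^{2J}\]
  respectively. Call these their \emph{fronts}. Within \(u_i\), the letters
  belonging to the front of \(u_i\) and to the front of \(u_i^{-1}\) are
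  separated by two further letters \(t^{\pm1}\). We use two properties of the
  fronts:
  \begin{enumerate}[label=(\alph*)]
    \item
      None of the \(2r\) fronts is a prefix of another.
    \item
      Regard the sign sequence of \(u_i^{\pm1}\) as a walk on \(\Z\) starting at
      \(0\). Then the front already reaches the maximum and the minimum of the
      walk, and so crosses every edge of \(\Z\) that the walk crosses.
  \end{enumerate}

  Consider a word \(w^{-1}a^xw'\) with \(w,w'\in\{u_i^{\pm1} : i\le r\}\), and
  cancel pinches from the centre outwards for as long as possible. To cancel
  \(k\) pinches, the first \(k\) signs of \(w\) and \(w'\) must agree. So if
  \(w\ne w'\) then by (a) the process stops before either front is used up.

  Suppose \(w=w'\), and let \(0=b_0,b_1,\ldots\) be the positions of the walk of
  \(w\). After \(k-1\) cancellations the central term is
  \(a^{F^{-b_{k-1}}x}\). The \(k\)th cancellation is then possible if and only
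  if
  \[F^{-\max(b_{k-1},b_k)}x\in H ,\]
  a condition that depends only on \(x\) and the edge \(\{b_{k-1},b_k\}\). So by
  (b), if the whole front cancels then all of \(w\) cancels, and
  \(w^{-1}a^xw\in a^\Gamma\).

  Now suppose the product in the statement has no index \(j\) as described, and
  cancel at each junction for as long as possible. By the above no front is used
  up. So the cancellations at different junctions do not meet, and the two
  middle letters \(t^{\pm1}\) of each \(u_{i_j}^{\varepsilon_j}\) survive. The
  resulting word involves \(t\) and has no pinch, so by Fact~\ref{fact:britton}
  it does not lie in \(a^\Gamma\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:submonoid}]
  Fix an \(F\)-grammar. We build a finite directed graph with edges labelled by
  elements of \(G\). It has vertices \(A^\inn\) and \(A^\out\) for each variable
  \(A\), and vertices \((\pi,0),\ldots,(\pi,n)\) for each rule
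  \[\pi\colon\quad A\to c+F^{h_1}B_1+\cdots+F^{h_n}B_n .\]
  Apply Lemma~\ref{lemma:independent} once, to obtain an element \(g_v\) of
  exponent sum \(0\) for each vertex \(v\), together with an element
  \(u_{\pi,i}\) of exponent sum \(h_i\) for each rule \(\pi\) and
  \(1\le i\le n\). We refer to these elements and their inverses as
  \emph{letters}. Let \(T_{\pi,i}\) be a finite set of representatives for the
  cosets of \(\Gamma_{u_{\pi,i}}\) in \(\Gamma\cap F^{-h_i}\Gamma\). The rule
  \(\pi\) contributes the following edges:
  \begin{itemize}
    \item
      an \emph{entry} from \(A^\inn\) to \((\pi,0)\), labelled \(a^c\);
    \item
      for each \(i\) and each \(r\in T_{\pi,i}\), a \emph{call} from
      \((\pi,i-1)\) to \(B_i^\inn\), labelled \(a^{F^{h_i}r}u_{\pi,i}a^{-r}\);
    \item
      for each \(i\), a \emph{return} from \(B_i^\out\) to \((\pi,i)\), labelled
      \(u_{\pi,i}^{-1}\);
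    \item
      an \emph{exit} from \((\pi,n)\) to \(A^\out\), labelled \(1\).
  \end{itemize}
  To an edge from \(v\) to \(v'\) with label \(w\) associate the element
  \(g_vwg_{v'}^{-1}\), and let \(M\) be the monoid these elements generate. We
  show that for every variable \(A\) and every \(x\in\Gamma\),
  \begin{equation}
    \label{eq:goal}
    x\in X_A\iff g_{A^\inn}\,a^x\,g_{A^\out}^{-1}\in M .
  \end{equation}

  The labels of the calls were chosen for the following reason. Write
  \(u=u_{\pi,i}\), and suppose \(y\in\Gamma\). Then \(F^{h_i}y\in\Gamma\) if and
  only if \(y-r\in\Gamma_u\) for some \(r\in T_{\pi,i}\). For such \(r\),
  \eqref{eq:conj} gives
  \begin{equation}
    \label{eq:call}
    \bigl(a^{F^{h_i}r}ua^{-r}\bigr)\,a^y\,u^{-1}=a^{F^{h_i}y} .
  \end{equation}

  \begin{description}
    \item[\((\implies)\)]
      We use induction on derivations. Suppose
      \(x=c+\sum_iF^{h_i}y_i\) is obtained by the rule \(\pi\), where
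      \(F^{h_i}y_i\in\Gamma\) and
      \(g_{B_i^\inn}a^{y_i}g_{B_i^\out}^{-1}\in M\) for each \(i\). Multiplying
      by a suitable call on the left and by the return on the right, we get from
      \eqref{eq:call} that
      \(g_{(\pi,i-1)}a^{F^{h_i}y_i}g_{(\pi,i)}^{-1}\in M\). The product of the
      entry, these \(n\) elements, and the exit is
      \(g_{A^\inn}a^xg_{A^\out}^{-1}\).

    \item[\((\impliedby)\)]
      Enlarge the graph by adding, for each \(\pi\), each \(i\) and each
      \(z\in F^{h_i}X_{B_i}\cap\Gamma\), a \emph{shortcut} from \((\pi,i-1)\) to
      \((\pi,i)\) labelled \(a^z\). Call a path \emph{flat} if it uses only
      entries, shortcuts and exits. A flat path runs forwards along the chain
      \[B^\inn,\ (\pi,0),\ \ldots,\ (\pi,n),\ B^\out\]
      of a single rule \(\pi\) with left-hand side \(B\). Hence no nonempty flat
      path is closed, and no flat path leads from \((\pi,i)\) to \((\pi,i-1)\).
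      Moreover a flat path from \(B^\inn\) to \(B^\out\) has label \(a^y\) with
      \(y\in X_B\).

      Suppose \(g_{A^\inn}a^xg_{A^\out}^{-1}\in M\). Among all sequences of
      edges of the enlarged graph whose associated elements have this product,
      choose one with the fewest calls. Say its \(j\)th edge goes from \(v_j\)
      to \(v_j'\) and has label \(w_j\), for \(1\le j\le m\). We do not assume
      that the edges form a path. Then
      \[a^x=\bigl(g_{A^\inn}^{-1}g_{v_1}\bigr)\,w_1\,
        \bigl(g_{v_1'}^{-1}g_{v_2}\bigr)\,w_2\cdots w_m\,
        \bigl(g_{v_m'}^{-1}g_{A^\out}\bigr) .\]
      Delete each parenthesized pair whose two vertices are equal. If no letter
      remains then the edges form a flat path from \(A^\inn\) to \(A^\out\) with
      label \(a^x\), and so \(x\in X_A\).

      Suppose for contradiction that some letter remains. By
      Lemma~\ref{lemma:independent} there are two consecutive, mutually inverse
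      letters which, together with the element of \(a^\Gamma\) between them,
      represent an element of \(a^\Gamma\). There are four cases.
      \begin{description}
        \item[Case 1.]
          The letters are \(g_v^{-1}\) and then \(g_v\). But a surviving
          \(g_v^{-1}\) is immediately followed by \(g_{v'}\) for some
          \(v'\ne v\).
        \item[Case 2.]
          The letters are \(g_v\) and then \(g_v^{-1}\). The edges between them
          form a nonempty flat path from \(v\) to \(v\), which is impossible.
        \item[Case 3.]
          The letters are \(u_{\pi,i}^{-1}\) and then \(u_{\pi,i}\). The edges
          between this return and this call form a flat path from \((\pi,i)\) to
          \((\pi,i-1)\), which is impossible.
        \item[Case 4.]
          The letters are \(u=u_{\pi,i}\) and then \(u^{-1}\). They come from a
          call with some parameter \(r\), followed by a flat path from
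          \(B_i^\inn\) to \(B_i^\out\), followed by the return to \((\pi,i)\).
          The flat path has label \(a^y\) with \(y\in X_{B_i}\), and by
          assumption \(y-r\in\Gamma_u\). By \eqref{eq:call} we can replace all
          these edges by the shortcut labelled \(a^{F^{h_i}y}\) without changing
          the product. This contradicts the minimality of the number of calls.
      \end{description}
  \end{description}
  This proves \eqref{eq:goal}, and hence the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If \(H=\Gamma\) then \(F\) is an integer matrix, and if \(FH=\Gamma\) then
  \(F^{-1}\) is. Both are excluded, so Theorem~\ref{thm:submonoid} applies. Apply
  it to the undecidable set \(X\) of Theorem~\ref{thm:grammar}. A word for
  \(ga^xg'\) can be computed from \(x\), so an algorithm for membership in \(M\)
  would decide \(X\).
\end{proof}

\section{Baumslag--Solitar groups and other examples}

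We finish by specializing Theorem~\ref{thm:main}.

\begin{corollary}
  \label{cor:bs}
  Let \(p\) and \(q\) be nonzero integers.
  \begin{enumerate}
    \item
      If \(p\nmid q\) and \(q\nmid p\) then \(\BS(p,q)\) has a finitely
      generated submonoid in which membership is undecidable.
    \item
      If \(p\) and \(q\) are coprime then the following are equivalent:
      \(\BS(p,q)\) has decidable submonoid membership; \(\BS(p,q)\) has
      decidable rational subset membership; \(|p|=1\) or \(|q|=1\).
  \end{enumerate}
\end{corollary}

\begin{proof}
  Part (1) is Theorem~\ref{thm:main} for \(F=q/p\) and \(H=p\Z\), since a
  rational algebraic integer is an integer. For (2), if \(|p|,|q|\ge2\) then by
  (1) both problems are undecidable. Otherwise \(\BS(p,q)\) has a subgroup of
  index at most \(2\) isomorphic to \(\Z^2\) or to \(\BS(1,k)\) for some
  \(k\ge2\). Rational subset membership is decidable in \(\Z^2\), is decidable
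  in \(\BS(1,k)\) by \cite{ccz}, and remains decidable in finite extensions
  (see \cite{lohrey}).
\end{proof}

\begin{remark}
  \label{rem:path}
  Corollary~\ref{cor:bs} cannot be obtained from the embeddings used in
  \cite{gray,fgn}. Indeed, suppose \(w,x,y,z\in\BS(p,q)\) generate the trace
  monoid whose defining relations are \(wx=xw\), \(xy=yx\) and \(yz=zy\). In the
  action on the Bass--Serre tree, the centralizer of a hyperbolic element acts
  by translations on its axis with cyclic kernel, and so is virtually abelian.
  As \(x\) centralizes the free monoid on \(w\) and \(y\), it must fix a vertex.
  Similarly \(y\) fixes a vertex. But the vertex stabilizers are commensurable
  infinite cyclic groups, so \(x^i=y^j\) for some nonzero integers \(i,j\). This
  contradicts the fact that \(x\) and \(y\) generate a copy of \(\N^2\).
\end{remark}

\begin{example}
  \label{eg:lm}
  Let
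  \(F=\frac15\left(\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\right)\) and
  \(H=\Z^2\cap F^{-1}\Z^2\). Leary and Minasyan \cite{lm} show that \(G(F,H)\)
  is CAT(0) but not biautomatic. Both \(F\) and \(F^{-1}\) have characteristic
  polynomial \(X^2-\frac65X+1\), so this group has a finitely generated
  submonoid with undecidable membership.
\end{example}

When \(p\mid q\) the map \(F\) is an endomorphism of \(\Z\), and there is no
two-way digit system of positive size. One might then hope to argue as in
\cite{ccz}, where rational subsets are shown to have regular sets of digit
expansions. Theorem~\ref{thm:submonoid} shows that this regularity fails outside
the solvable case.

\begin{example}
  Consider \(\BS(2,6)\), so that \(F=3\), and the rules
  \[R\to1,\qquad R\to FR,\qquad A\to R,\qquad A\to R+FA .\]
  Then \(X_A\) is the set of sums \(3^{e_0}+\cdots+3^{e_n}\) with \(e_i\ge i\)
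  for all \(i\). Such a sum has at most \(j\) terms below \(3^j\), so its lowest
  \(j\) ternary digits add up to at most \(j\). Conversely, a positive integer
  with this property for every \(j\) lies in \(X_A\): split its ternary
  expansion into powers of \(3\) and list them in nondecreasing order. Hence for
  \(i\ge1\) we have \(3^j(3^i-1)\in X_A\) if and only if \(i\le j\). The sets
  \(\{x : 3^jx\in X_A\}\) are therefore pairwise distinct, and by the kernel
  criterion \cite[Section 4]{haw} the set \(X_A\) is not \(3\)-automatic. By
  Theorem~\ref{thm:submonoid} it is nonetheless of the form
  \(\{x : ga^xg'\in M\}\) for a finitely generated submonoid \(M\) of
  \(\BS(2,6)\).
\end{example}

Since \(\BS(p,q)\cong\BS(q,p)\), the groups left undecided by
Corollary~\ref{cor:bs} and the results recalled in the introduction are
exactly those in the following question.

\begin{question}
  \label{q:divides}
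  Suppose \(p\mid q\) and \(1<|p|<|q|\). Is submonoid membership decidable in
  \(\BS(p,q)\)?
\end{question}

\end{document}
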